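\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}
\setlist[enumerate,1]{leftmargin=2em,label=\textup{(}\alph*\textup{)}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cali}{\mathcal{I}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\End}{End}

\begin{document}

\title[Subregular $J$-rings via coloured graphs]
{Subregular $J$-rings of Coxeter systems via coloured graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short proofs of the main theorems of Dimitrov, Paquette, Wehlau and Xu on the
subregular $J$-ring $J_C$ of a Coxeter system. These present $J_C$ by a quiver with
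Chebyshev relations and determine, over an algebraically closed field $K$ of
characteristic zero, when the finite dimensional modules of $K\otimes_\Z J_C$ are all
semisimple, include finitely many simples, or include only simples of bounded
dimension. The modules in our proofs come from adjacency matrices of coloured graphs.
Completing finite graphs shows that the finite dimensional simple modules separate the
elements of the algebra, and the classification becomes a question about walks on the
Coxeter diagram. We also supply a family of diagrams missing from the original
boundedness criterion.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the subregular $J$-ring $J_C$ of a Coxeter system $(W,S)$.
Lusztig's $J$-ring \cite{Lus87,Lus14} has a basis indexed by $W$, and its structure
constants are leading coefficients of those of the Kazhdan--Lusztig basis. The ring
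$J_C$ is the summand indexed by the non-identity elements that have only one reduced
word. Lusztig showed in \cite{Lus83} that these elements form a two-sided cell $C$,
and Xu found combinatorial rules for multiplying in $J_C$ in \cite{Xu}.

In \cite{DPWX}, Dimitrov, Paquette, Wehlau and Xu presented $J_C$ as a quotient of a
path algebra. They then classified the Coxeter diagrams for which the category mod-$A$
of finite dimensional modules over $A=K\otimes_\Z J_C$ is semisimple, has finitely many
simples, or has simples of bounded dimension. To reach the classification they change
the defining polynomials, contract the quiver up to Morita equivalence, and build
modules for one family of diagrams at a time, in several cases from representations of
symmetric groups. In related work, Pilkington \cite{Pil} describes many of these
algebras as matrix rings over free products, Buchanan et al.\ \cite{BDG} study modules
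over free products of semisimple algebras, and Hu \cite{Hu23} studies representations
of $W$ attached to $C$.

We prove the presentation (Theorem \ref{thm:iso}) and the classification (Theorems
\ref{thm:finite} and \ref{thm:bounded}) without any of those reductions. Let us
describe the argument. A graph whose vertices are coloured by $S$ gives a module over
the path algebra. If its two-coloured components are lines of the right lengths, then
the Chebyshev relations hold by the Cayley--Hamilton theorem. The regular module of
$J_C$ has this form, and the presentation follows. A finite piece of such a graph can
always be completed to a finite graph of the same kind. Completing a ball shows that
every nonzero element of $A$ acts nontrivially on some simple module in mod-$A$.
Completing a cycle gives a module that is not semisimple. The first fact removes the
need to construct simple modules: to obtain one of dimension greater than $d$, it is
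enough to write down a nonzero element of $A$ that kills all modules of dimension at
most $d$.

Several ingredients have earlier sources. The graph on $C$ is Lusztig's $W$-graph
\cite{Lus83}, Lemma \ref{lem:regular} is a form of Xu's multiplication rules, and the
leading term argument in Theorem \ref{thm:iso} is that of \cite{DPWX}. Graphs with
Dynkin diagrams as two-coloured components occur in the $2$-representation theory of
this cell \cite{KMMZ,KM}. Our completion lemma is modelled on Stallings' proof of
M.~Hall's theorem \cite{Sta}, and Proposition \ref{prop:separate} is an algebraic
relative of residual finite dimensionality for amalgamated free products of
$C^*$-algebras \cite{BD,ADEL}. Placing a parameter on a cycle is familiar from band
modules \cite{BR} and is also done in \cite{DPWX,Hu21}. The alternative in Proposition
\ref{prop:paths} is in the spirit of Ufnarovskii's growth criterion \cite{Ufn}, and we
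exploit it with classical devices from the theory of polynomial identities.

The plan is as follows. Section \ref{sec:background} fixes notation and states the
facts we quote. Section \ref{sec:realization} proves the presentation. It also gives a
short proof, not needed later, that the defining polynomials can be changed. Section
\ref{sec:completion} treats completions, and Section \ref{sec:results} proves the
classification. The contraction theorem of \cite{DPWX} is neither used nor reproved.

\section{Background}\label{sec:background}

\subsection{Coxeter Systems}
Throughout, $(W,S)$ is an irreducible Coxeter system with $S$ finite, and $m(a,b)$ is
the order of $ab$ for $a,b\in S$. Its Coxeter diagram $G$ is the connected graph on $S$
with an edge $\{a,b\}$ of \emph{weight} $m(a,b)$ whenever $m(a,b)\ge 3$. Edges of
weight $3$ are \emph{simple}, and all others, including those of weight $\infty$, are
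\emph{heavy}. Connectedness will matter only in Section \ref{sec:results}.

Let $C$ be the set of non-identity elements of $W$ with a unique reduced word. We
identify them with their reduced words. For $w\in C$, the only $s\in S$ with $ws<w$ is
the last letter of $w$.

\subsection{The Subregular $J$-ring}
Let $\{c_w\}$ be the Kazhdan--Lusztig basis of the equal-parameter Hecke algebra over
$\Z[v,v^{-1}]$. We need two standard facts \cite[\S2.3]{KL}, \cite[Chapter 6]{Lus14}.
For $w\in W$ and $s\in S$,
\begin{equation}\label{eq:KL}
c_wc_s=\begin{cases}
(v+v^{-1})c_w & \text{if } ws<w,\\
c_{ws}+\sum_{z<w,\ zs<z}\mu(z,w)c_z & \text{if } ws>w,
\end{cases}
\end{equation}
where the $\mu(z,w)$ are integers. Moreover,
\begin{equation}\label{eq:mu}
\text{if $z<w$, $ws<w$ and $zs>z$, then $\mu(z,w)=\delta_{z,ws}$.}
\end{equation}
Lusztig's $\mathbf a$-function equals $1$ on $C$. Hence $J_C$ is the associative ring
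with $\Z$-basis $\{t_w:w\in C\}$ in which the coefficient of $t_z$ in $t_xt_y$ is the
coefficient of $v\,c_z$ in $c_xc_y$; see \cite[\S18.3]{Lus14} and
\cite[\S\S2.3, 3.2]{Xu}. As in \cite{DPWX}, we take this construction as given.

We fix an algebraically closed field $K$ of characteristic zero and put
$A=K\otimes_\Z J_C$. The category of finite dimensional right $A$-modules is denoted by
mod-$A$.

\subsection{Path Algebras}
The \emph{double quiver} $Q$ has vertex set $S$ and arrows $a\to b$ and $b\to a$ for
each edge $\{a,b\}$ of $G$. We write a path of length $k$ as the list
$[s_0s_1\cdots s_k]$ of its vertices, put $e_a=[a]$, and compose paths from left to
right in the path algebra $\Z Q$.

The \emph{runs} of a path are its maximal subpaths of positive length that stay on a
single edge of $G$. A path is \emph{rigid} if each of its runs on an edge of weight $m$
has length at most $m-2$. By the Matsumoto--Tits theorem, $w\mapsto[w]$ is a bijection
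from $C$ to the set of rigid paths.

\section{Quiver Realizations}\label{sec:realization}

\subsection{Statement of Results}
Define monic polynomials by $u_0=1$, $u_1=x$ and $u_n=xu_{n-1}-u_{n-2}$. Let
$\cali\subseteq\Z Q$ be the ideal generated by the elements
\[
r_{ab}=e_a\,u_{m-1}\bigl([ab]+[ba]\bigr),
\]
one for each arrow $a\to b$ with $m=m(a,b)<\infty$. Thus $r_{ab}$ arises from $u_{m-1}$
by replacing $x^k$ with the path $[aba\cdots]$ of length $k$.

\begin{thm}[{\cite[Theorem 3.6]{DPWX}}]\label{thm:iso}
There is an isomorphism of unital rings $\Z Q/\cali\to J_C$ with $e_a\mapsto t_a$ and
$[ab]\mapsto t_{ab}$. The rigid paths form a $\Z$-basis of $\Z Q/\cali$.
\end{thm}

A family $\{f_n\}_{n\ge2}$ in $K[x]$ is \emph{uniform} if each $f_n$ has degree $n$ and
has the form $x^\epsilon F(x^2)$, where $\epsilon\in\{0,1\}$ and the roots of $F$ are
simple and nonzero. The $u_n$ are an example. Let $\cali_f\subseteq KQ$ be the ideal
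defined like $\cali$, with $f_n$ in place of $u_n$.

\begin{thm}[{\cite[Theorem 3.7]{DPWX}}]\label{thm:uniform}
For any two uniform families $\{f_n\}$ and $\{g_n\}$, the $K$-algebras $KQ/\cali_f$ and
$KQ/\cali_g$ are isomorphic.
\end{thm}

\subsection{Proof of Theorem \ref{thm:iso}}
We call a graph of type $A_n$ a \emph{line}.

\begin{definition}
A \emph{coloured graph} is a locally finite simple graph $X$ whose vertices are
coloured by $S$ so that adjacent vertices have colours adjacent in $G$. For an edge
$\{a,b\}$ of $G$ of finite weight $m$, the \emph{$\{a,b\}$-strings} of $X$ are the
components of the subgraph induced on the vertices coloured $a$ or $b$. We call $X$
\emph{admissible} if every such string is a line with at most $m-1$ vertices, and
\emph{complete} if every such string is a line with exactly $m-1$ vertices.
\end{definition}

The colours along a walk in $X$ \emph{spell} a path on $Q$. The free abelian group
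$\Z X$ on the vertices of $X$ is a right $\Z Q$-module: $x\cdot p$ is the sum of the
endpoints of all walks from $x$ that spell $p$.

\begin{lemma}\label{lem:CH}
If $X$ is complete, then $\cali$ annihilates $\Z X$.
\end{lemma}

\begin{proof}
On the span of an $\{a,b\}$-string, $[ab]+[ba]$ acts by the adjacency matrix of a line
with $m-1$ vertices. Its characteristic polynomial is $u_{m-1}$, by expansion along the
last row. So $r_{ab}$ kills this span by the Cayley--Hamilton theorem. Vertices of
other colours are killed by $e_a$.
\end{proof}

Let $\Gamma$ be the graph on $C$ in which $w$ and $ws$ are joined, for $s\in S$,
whenever both lie in $C$. Colour each word by its last letter. To find the
$\{a,b\}$-string through a word, remove its longest suffix in the letters $a,b$,
leaving $w'$. If that suffix begins with $a$, say, then the string is
$w'a,\,w'ab,\,w'aba,\dots$, and it stops after $m-1$ terms. Thus $\Gamma$ is complete.
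We identify $\Z\Gamma$ with $J_C$ by $w\mapsto t_w$.

\begin{lemma}\label{lem:regular}
Right multiplication by $t_a$ and $t_{ab}$ on $J_C$ is the action of $e_a$ and $[ab]$
on $\Z\Gamma$.
\end{lemma}

\begin{proof}
By \eqref{eq:KL}, $t_wt_a$ is $t_w$ if $w$ has colour $a$, and is $0$ otherwise.
Suppose that $w$ has colour $a$. Since $c_{ab}=c_ac_b$, we have
\[
c_wc_{ab}=(v+v^{-1})\Bigl(c_{wb}+\sum_{z<w,\ zb<z}\mu(z,w)c_z\Bigr).
\]
An element $z\in C$ in the sum has colour $b$, so $za>z$, and \eqref{eq:mu} gives
$\mu(z,w)=\delta_{z,wa}$. Hence $t_wt_{ab}$ is the sum of the neighbours of $w$ of
colour $b$. In particular $t_at_{ab}=t_{ab}$, so $t_wt_{ab}=t_wt_at_{ab}=0$ if $w$ does
not have colour $a$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:iso}]
Lemma \ref{lem:regular} gives $t_at_b=\delta_{a,b}t_a$ and
$t_at_{ab}=t_{ab}=t_{ab}t_b$. So the assignments in the theorem define a ring
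homomorphism $\varphi:\Z Q\to J_C$. With $o=\varphi(1)=\sum_{a\in S}t_a$, the same
lemma gives
\begin{equation}\label{eq:vacuum}
\varphi(z)=\varphi(1)\varphi(z)=o\cdot z\quad\text{in }\Z\Gamma .
\end{equation}
Therefore $\varphi(\cali)=0$ by Lemma \ref{lem:CH}.

Let $w\in C$. Among the walks in $\Gamma$ that start at a one-letter word and spell
$[w]$, exactly one lengthens the word at every step, and it ends at $w$. The others end
at shorter words. By \eqref{eq:vacuum} and unitriangularity, the images of the rigid
paths form a basis of $J_C$. On the other hand, $r_{ab}$ rewrites the path
$[aba\cdots]$ of length $m-1$ in terms of shorter paths, so the rigid paths span
$\Z Q/\cali$. Both assertions follow.
\end{proof}

From now on we regard paths as elements of $A$. The rigid paths form a $K$-basis of
$A$, and $KX=K\otimes_\Z\Z X$ is an $A$-module for every complete $X$.

\subsection{Proof of Theorem \ref{thm:uniform}}
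For each edge of finite weight $m$, name its two arrows $\alpha,\beta$ and write
$f_{m-1}=x^\epsilon F(x^2)$ and $g_{m-1}=x^\epsilon E(x^2)$. The corresponding
generators of $\cali_f$ are $F(\alpha\beta)\alpha^\epsilon$ and
$F(\beta\alpha)\beta^\epsilon$, where constant terms are multiplied by the appropriate
stationary path. Choose a bijection $\sigma$ from the roots of $E$ to those of $F$. By
interpolation, choose polynomials $h,k$ with $h(\lambda)=\sigma(\lambda)/\lambda$ and
$k(\sigma(\lambda))=\lambda/\sigma(\lambda)$ for all roots $\lambda$ of $E$. Put
$\theta=xh$. Then $E$ divides both $F\circ\theta$ and $(k\circ\theta)h-1$.

Let $\Phi$ be the endomorphism of $KQ$ that sends each $\alpha$ to
$h(\alpha\beta)\alpha$ and fixes the stationary paths and all other arrows. Define
$\Psi$ in the same way using $k$. Since $\Phi(\alpha\beta)=\theta(\alpha\beta)$ and
$\Phi(\beta\alpha)=\theta(\beta\alpha)$, the first divisibility gives
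$\Phi(\cali_f)\subseteq\cali_g$. Since $E(\alpha\beta)\alpha\in\cali_g$, the second
gives $\Phi\Psi(\alpha)\equiv\alpha\pmod{\cali_g}$. By symmetry, $\Phi$ and $\Psi$
induce mutually inverse isomorphisms.\qed

\section{Graph Completions}\label{sec:completion}

\subsection{Existence of Completions}

\begin{lemma}\label{lem:complete}
Every finite admissible graph $Y$ is a coloured subgraph of a finite complete graph
$X$. One can choose $X$ so that a vertex of $Y$ gains neighbours only if it lies in a
string of $Y$ with fewer than the maximal number $m-1$ of vertices.
\end{lemma}

\begin{proof}
Let $N=|Y|\prod(m-1)$, where $m$ runs over the finite weights of $G$. Add isolated
vertices until every colour occurs $N$ times.

Fix an edge $\{a,b\}$ of finite weight $m$. Let $L$ be the disjoint union of $N/(m-1)$
lines coloured $aba\cdots$ and $N/(m-1)$ lines coloured $bab\cdots$, each with $m-1$
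vertices. Since $N/(m-1)\ge|Y|$, we can embed the $\{a,b\}$-strings of $Y$ in distinct
components of $L$, preserving colours. As $L$ has $N$ vertices of each of its two
colours, this embedding extends to a colour-preserving bijection from all our vertices
of colours $a,b$ to the vertices of $L$. Pull back the edges of $L$ along this
bijection. Do this for every edge of $G$ of finite weight. The steps do not interfere
with one another, because they involve different pairs of colours.
\end{proof}

\subsection{Representations from Completed Graphs}
We apply the lemma first to a ball and then to a cycle. Matrices act on row vectors.

\begin{prop}\label{prop:separate}
Every nonzero $z\in A$ acts nontrivially on some simple module in mod-$A$.
\end{prop}

\begin{proof}
Write $z$ as a combination of paths of length at most $n$. Let $Y$ be a finite induced
subgraph of $\Gamma$ containing all words of length at most $n+1$, together with all
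strings through them. Complete $Y$ to $X$ as in Lemma \ref{lem:complete}, and let
$\rho$ be the matrix representation of $A$ on $KX$. Words of length at most $n$ have
the same neighbours in $X$ as in $\Gamma$. So $o\cdot z$ is the same in $KX$ as in
$K\Gamma$, where it is nonzero by \eqref{eq:vacuum}. Thus $\rho(z)\ne0$.

Let $B$ be the $\mathbb Q$-span of the integer matrices $\rho(p)$, for all paths $p$.
Reversing $p$ transposes $\rho(p)$, so $B$ is closed under transposition. Since
$\tr(bb^T)>0$ for $0\ne b\in B$, the trace form is nondegenerate on $B$, and hence on
$K\otimes_{\mathbb Q}B=\rho(A)$. Therefore $\tr\rho(zy)\neq0$ for some $y\in A$, and
$z$ cannot kill every composition factor of $KX$.
\end{proof}

\begin{prop}\label{prop:nonsplit}
If all powers of some closed path $p$ of positive length are rigid, then mod-$A$ is not
semisimple.
\end{prop}

\begin{proof}
Let $Y$ be a cycle coloured so that one trip around it spells $p^2$; the square ensures
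that $Y$ has at least four vertices. It is admissible because the powers of $p$ are
rigid. Complete it to $X$ and mark one edge of $Y$. In the definition of $x\cdot q$ for
a path $q$, now multiply the endpoint of each walk by $t^j$, where $t$ is a variable
and $j$ is the number of forward crossings of the marked edge minus the number of
backward crossings. The proof of Lemma \ref{lem:CH} still applies, since the
characteristic polynomial of a tridiagonal matrix involves opposite off-diagonal
entries only through their product. We obtain a matrix representation $\rho_t$ of $A$
over $K[t,t^{-1}]$.

The Laurent polynomial $\chi(t)=\tr\rho_t(p^2)$ has nonnegative integer coefficients,
and the trip around $Y$ contributes the term $t$. So $\chi'(\lambda)\ne0$ for some
$\lambda\in K^\times$. Let $\rho$ and $\rho'$ be the values of $\rho_t$ and
$d\rho_t/dt$ at $\lambda$. By the Leibniz rule,
\[
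z\longmapsto\begin{bmatrix}\rho(z)&\rho'(z)\\0&\rho(z)\end{bmatrix}
\]
is a representation of $A$. If the submodule $\{(0,y)\}$ had an invariant complement
$\{(x,xT)\}$, then $\rho'(z)=\rho(z)T-T\rho(z)$ for all $z$. Taking traces at $z=p^2$
would give $\chi'(\lambda)=0$, a contradiction.
\end{proof}

\section{Results on mod-$A$}\label{sec:results}

\subsection{Results}

\begin{thm}[{\cite[Theorem 5.1]{DPWX}}]\label{thm:finite}
These three statements are equivalent:
\begin{enumerate}
\item $G$ is a tree with at most one heavy edge, and all its weights are finite;
\item every module in mod-$A$ is semisimple;
\item mod-$A$ has finitely many isomorphism classes of simple modules.
\end{enumerate}
\end{thm}

\begin{thm}[{cf.\ \cite[Theorem 5.2]{DPWX}}]\label{thm:bounded}
The simple modules in mod-$A$ have bounded dimension exactly in the following cases:
\begin{enumerate}
\item $G$ is a tree with at most one heavy edge, possibly of infinite weight;
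\item $G$ has exactly one cycle and no heavy edge;
\item $G$ is a tree with exactly two heavy edges, both with weight in $\{4,5\}$.
\end{enumerate}
\end{thm}

\begin{remark}
In the January 2021 version of \cite{DPWX}, Theorem 5.2 excludes the diagrams of
Theorem \ref{thm:finite}(a) and lists only (b) and (c). Trees whose sole heavy edge has
infinite weight must be added. For example, if $S=\{a,b\}$ and $m(a,b)=\infty$, then a
simple module $M$ with $Me_a\neq0$ is spanned by $x$ and $x[ab]$, where $x\in Me_a$ is
an eigenvector of $[aba]$. So all simples have dimension at most $2$. For all other
diagrams the two statements agree.
\end{remark}

Both theorems will follow from Section \ref{sec:completion} and a statement about paths
alone. The finiteness criterion in its first part is due to Lusztig \cite{Lus83}.

\begin{prop}\label{prop:paths}\leavevmode
\begin{enumerate}
\item If $G$ is as in Theorem \ref{thm:finite}(a), there are finitely many rigid paths.
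Otherwise, all powers of some closed path of positive length are rigid.
\item If $G$ is listed in Theorem \ref{thm:bounded}, there is a finite set $P$ of paths
such that every rigid path equals $xy^kz$ for some $x,y,z\in P$ and $k\geq0$.
Otherwise, there are closed paths $p,q$ at a common vertex such that distinct nonempty
words in $p,q$ are distinct rigid paths.
\end{enumerate}
\end{prop}

\subsection{Proofs}
We first deduce the theorems from the proposition.

\begin{proof}[Proof of Theorem \ref{thm:finite}]
If (a) holds, then $A$ is finite dimensional, and its radical is zero by Proposition
\ref{prop:separate}. This gives (b) and (c). If (a) fails, then (b) fails by
Proposition \ref{prop:nonsplit}. Moreover $A$ is then infinite dimensional, so by
Proposition \ref{prop:separate} it must have infinitely many simples in mod-$A$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:bounded}]
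Suppose that $G$ is listed, and let $M$ be simple of dimension $d$. By Burnside's
theorem, the operators given by rigid paths span $\End_K(M)$. By the Cayley--Hamilton
theorem, those given by $xy^kz$ with $x,y,z\in P$ and $0\le k<d$ already do. Hence
$d^2\le|P|^3d$, that is, $d\le|P|^3$.

Suppose that $G$ is not listed. Given $d\geq1$, put $r=d^2+1$, $y_i=p^iq$ and
\[
z=\sum_{\sigma\in \mathfrak S_r}\sgn(\sigma)\,
y_{\sigma(1)}y_{\sigma(2)}\cdots y_{\sigma(r)} .
\]
The terms are distinct rigid paths, so $z\ne0$. On a module of dimension at most $d$
the operators $y_1,\dots,y_r$ are linearly dependent, so the alternating multilinear
expression $z$ acts as zero. Proposition \ref{prop:separate} therefore gives a simple
module in mod-$A$ of dimension greater than $d$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:paths}]
Delete from $G$, one at a time and for as long as possible, a leaf whose edge is
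simple. Call the remaining connected graph $H$. Every leaf of $H$ lies on a heavy edge,
and $G$ consists of $H$ with trees of simple edges attached. The three cases of Theorem
\ref{thm:bounded} thus say, respectively, that
\begin{enumerate}[label=(H\arabic*),leftmargin=3em]
\item $H$ has at most one edge;
\item $H$ is a cycle of simple edges;
\item $H$ is a line with at least two edges, whose end edges have weight $4$ or $5$ and
whose other edges are simple.
\end{enumerate}
A rigid path cannot turn back on a simple edge, so after leaving $H$ it never returns.
Apart from initial and final pieces of length less than $|S|$, it lies in $H$. It is
therefore enough to prove the proposition for paths in $H$.

Suppose that (H1) holds. If $H$ has no edge of infinite weight, which is the case of
Theorem \ref{thm:finite}(a), it carries finitely many rigid paths. If $H$ is an edge
$\{a,b\}$ of infinite weight, then all powers of $[aba]$ are rigid, and every path in
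$H$ is $x[aba]^kz$ with $x,z$ of length at most one. This settles (H1).

Now let $H$ have at least two edges, and call its vertices of degree at least two
\emph{inner}. A \emph{move} is a rigid path of length $1$, $2$, $3$ or $4$ that stays
on one edge of $H$ and starts and ends at inner vertices. A move $\nu$ \emph{follows} a
move $\mu$ if it starts where $\mu$ ends and lies on a different edge. A \emph{chain}
is a sequence of moves, each following the previous one. The product of a chain is a
rigid path whose runs are the given moves.

Let $\{a,b\}$ be an edge of $H$ of weight $m$, with $a$ inner. If $b$ is inner, the
moves from $a$ along this edge have the lengths $1,\dots,\min(m-2,4)$. If $b$ is a
leaf, then $m\ge4$ and just the even lengths among these occur. So there is always such
a move, and it is unique exactly when
\begin{equation}\label{eq:forced}
\text{$b$ is inner and $m=3$,\quad or\quad $b$ is a leaf and $m\in\{4,5\}$.}
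\end{equation}
In particular every move has a follower. Choose a minimal nonempty set $\Sigma$ of
moves that is closed under taking followers. By minimality, any move in $\Sigma$ can be
joined to any move in $\Sigma$ by a chain. For $\mu\in\Sigma$, a chain from a follower
of $\mu$ to $\mu$ gives a closed path all of whose powers are rigid. This completes the
proof of (a).

Conditions (H2) and (H3) together describe the graphs in which all inner vertices have
degree two and all edges satisfy \eqref{eq:forced}. For these graphs every move has
exactly one follower. As there are finitely many moves, each chain then has the form
$xy^kz$ with $x,y,z$ of bounded length. All weights are at most $5$, so the runs of a
rigid path in $H$ have length at most $3$, and all but the first and last form a chain.
This gives the set $P$.

Finally, suppose that neither (H2) nor (H3) holds. We claim that some $\mu\in\Sigma$
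has two followers. If not, each $\nu\in\Sigma$ is the only follower of some move in
$\Sigma$. Then the starting vertex of $\nu$ has degree two, both edges at it carry
moves of $\Sigma$, and the edge of $\nu$ satisfies \eqref{eq:forced}. If the other end
of that edge is inner, it is the starting vertex of the follower of $\nu$, so the same
conclusions hold there. Since $H$ is connected, these edges exhaust $H$. Thus (H2) or
(H3) holds, a contradiction.

Let $\nu_1\ne\nu_2$ follow $\mu\in\Sigma$, and let $p$ and $q$ be the products of
chains from $\nu_1$ and $\nu_2$ to $\mu$. Every nonempty word in $p,q$ is the product
of a chain, hence rigid. Given two distinct words, cancel their longest common prefix.
Either one remainder is empty and the two paths have different lengths, or the
remainders have the different first runs $\nu_1$ and $\nu_2$. In both cases the paths
are distinct, which proves (b).
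\end{proof}

\end{document}
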